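\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Rc}{R_{\mathrm c}}
\newcommand{\Rp}{R_{\mathrm p}}
\newcommand{\Mc}{M_{\mathrm c}}
\newcommand{\Mp}{M_{\mathrm p}}
\newcommand{\mc}{m_{\mathrm c}}
\newcommand{\mpr}{m_{\mathrm p}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\MMc}{\set{M}_{\mathrm c}}
\newcommand{\MMp}{\set{M}_{\mathrm p}}
\newcommand{\Cdet}{\mathscr{C}_{\mathrm{det}}}
\newcommand{\Crnd}{\mathscr{C}_{\mathrm{rnd}}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Sbar}{\bar{\set{S}}}
\newcommand{\SL}{\bar{\set{S}}_{\Lambda}}
\newcommand{\PG}{\set{P}_{\Gamma}}
\newcommand{\PW}{\set{P}_{\W}}
\newcommand{\PIn}{\set{P}_{\mathrm I}}
\newcommand{\POut}{\set{P}_{\mathrm O}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
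\newcommand{\bz}{\mathbf z}
\newcommand{\E}{\mathrm{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Fully Robust Communications over a Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the deterministic-code and random-code capacity regions of the two-receiver arbitrarily varying broadcast channel with degraded message sets. The channels to both receivers may vary arbitrarily. Under input and state constraints we determine the random-code region of every such channel. We also determine the constrained deterministic-code region when the channel to the receiver that decodes only the common message is nonsymmetrizable, or when the least cost of inducing that channel is an affine function of it. An example shows that the resulting formula can fail otherwise.
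\end{abstract}

\begin{IEEEkeywords}
Arbitrarily varying channel, broadcast channel, degraded message sets, minimax theorem, state constraint, symmetrizability.
\end{IEEEkeywords}

\section{Introduction}

A transmitter wishes to convey a common message of rate $\Rc$ to two receivers and a private message of rate $\Rp$ to the first of them. For a fixed broadcast channel this is the problem of \emph{degraded message sets}, which K\"orner and Marton solved~\cite{KM}. We study it on the arbitrarily varying broadcast channel (AVBC), whose state may change with every use and is known to none of the terminals.

Jahn~\cite{Jahn} gave an inner bound for the AVBC. Keresztfalvi and Lapidoth~\cite{KL} proved it tight for the \emph{semi-AVBC}, in which the channel to the first receiver does not vary. Their converse selects the states one after the other. This is possible because their auxiliary variable contains only past outputs of the varying channel. When both channels vary, it contains past outputs of one and future outputs of the other, and the selection becomes circular.

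We prove that Jahn's bound is tight when both channels vary. The converse uses a minimax argument to single out three memoryless jamming strategies. One strategy is not enough: the capacity region can be strictly smaller than the intersection of the K\"orner--Marton regions of the averaged channels.

We then add input and state constraints, as Csisz\'ar and Narayan~\cite{CN} did for one receiver. Hof and Bross~\cite{HB} derived inner bounds for this setting. We find the random-code region in general and the deterministic-code region under the hypothesis stated in the abstract. Without that hypothesis we obtain only bounds, and we show that neither is always tight.

In related work, Gohari and Anantharam~\cite{GA} gave an outer bound for general AVBCs, and Hosseinigoki and Kosut~\cite{HK} solved the scalar Gaussian AVBC. Pereg and Steinberg~\cite{PS} treated causal state information at the encoder. Their inner and outer bounds meet when one state distribution is worst for all the relevant mutual informations.

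\section{The Main Results}

The input alphabet $\set X$ and the output alphabets $\set Y,\set Z$ are finite. The state set $\set S$ may be infinite. The channel is memoryless given the states, and in state $s$ its marginals are $\W_s(y|x)$ and $\V_s(z|x)$. Input $x$ costs $g(x)\ge0$, and state $s$ costs $\ell(s)\ge0$. A state sequence $\bs\in\set S^n$ is \emph{admissible} if $\sum_i\ell(s_i)\le n\Lambda$.

A \emph{deterministic code} has message sets $\MMc,\MMp$ of sizes $\lceil2^{n\Rc}\rceil,\lceil2^{n\Rp}\rceil$. It assigns to each pair in $\set M=\MMc\times\MMp$ a codeword $\bx$ with $\sum_i g(x_i)\le n\Gamma$. Receiver~$Y$ estimates both messages, and Receiver~$Z$ estimates the common one. A \emph{random code} is a deterministic code drawn at random, independently of the messages and the states. A rate pair is achievable if the error probability, averaged over the messages and the choice of code, can be made to vanish uniformly over the admissible state sequences. The closures of the sets of achievable pairs are denoted $\Cdet$ and $\Crnd$.

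These regions depend only on the marginal channels. We therefore identify $s$ with the point $(\W_s,\V_s,\ell(s))$ of a Euclidean space. We write $\Sbar$ for the convex hull of $\set S$ and put $\SL=\{s\in\Sbar:\ell(s)\le\Lambda\}$.

\medskip
\noindent\textbf{Assumption}: The set $\set S$ is compact, $\Gamma>\min g$, and $\Lambda>\min\ell$.
\medskip

The \emph{unconstrained} AVBC corresponds to $g\equiv0$, $\ell\equiv0$, and $\Gamma=\Lambda=1$. Compactness is then no restriction, because the error probability is continuous in the channel matrices. If $\Gamma=\min g$ or $\Lambda=\min\ell$, one can delete the more expensive letters and drop that constraint.

Let $p$ be the PMF of $(U,X)$, where $U$ takes values in a finite set $\set U$, and let $P$ be its $X$-marginal. Write $I_s$ for mutual information under $p(u,x)\W_s(y|x)\V_s(z|x)$, and define
\[
A(p)=\min_{s\in\SL}I_s(U;Z),\qquad
B(p)=\min_{s\in\SL}I_s(X;Y|U),\qquad
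C(P)=\min_{s\in\SL}I_s(X;Y).
\]
For a set $\set P$ of input PMFs, let $\RR(\set P)$ be the closure of the set of nonnegative pairs that satisfy
\begin{equation}\label{eq:region}
\Rc\le A(p),\qquad \Rp\le B(p),\qquad \Rc+\Rp\le C(P)
\end{equation}
for some $p$ with $P\in\set P$. We write $\RR$ when all input PMFs are allowed. Without constraints, $\RR$ is Jahn's inner bound.

A map $\sigma\colon\set X\to\Sbar$ is a \emph{symmetrizer} of $\W$ if
\[
\W_{\sigma(x')}(\cdot|x)=\W_{\sigma(x)}(\cdot|x'),\qquad x,x'\in\set X.
\]
If such a map exists, then $\W$ is \emph{symmetrizable}~\cite{Ericson,CN}. The same terms apply to $\V$.

\begin{theorem}\label{thm:main}
For every unconstrained AVBC, $\Crnd=\RR$ and
\[
\Cdet=\begin{cases}
\RR&\text{if neither $\W$ nor $\V$ is symmetrizable,}\\
\{0\}\times[0,\max_PC(P)]&\text{if $\V$ is symmetrizable and $\W$ is not,}\\
\{(0,0)\}&\text{if $\W$ is symmetrizable.}
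\end{cases}
\]
In evaluating $\RR$ one may take
\begin{equation}\label{eq:card}
|\set U|\le|\set X|\,(|\set Y|+|\set Z|-1)+2 .
\end{equation}
\end{theorem}

The theorem of~\cite{KL} is the first case with $\W_s$ independent of $s$.

Under a state constraint, the cost of symmetrizing matters. Following~\cite{CN}, let $\Lambda_\W(P)$ be the minimum of $\sum_xP(x)\ell(\sigma(x))$ over the symmetrizers of $\W$, with $\min\emptyset=\infty$. Define $\Lambda_\V(P)$ likewise. The least cost of inducing a given channel $V\in\{\V_s:s\in\Sbar\}$ is the convex function
\[
\ell^*(V)=\min\{\ell(s):s\in\Sbar,\ \V_s=V\}.
\]
With $\sigma$ ranging over the symmetrizers of $\V$, we have
\begin{equation}\label{eq:costs}
\Lambda^-_\V(P):=\min_\sigma\ell^*\Bigl(\sum_xP(x)\V_{\sigma(x)}\Bigr)
\le\min_\sigma\sum_xP(x)\,\ell^*(\V_{\sigma(x)})=\Lambda_\V(P).
\end{equation}
Define
\begin{align*}
\PG&=\Bigl\{P:\sum_xP(x)g(x)\le\Gamma\Bigr\},&
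\PW&=\{P\in\PG:\Lambda_\W(P)>\Lambda\},\\
\PIn&=\{P\in\PW:\Lambda_\V^-(P)>\Lambda\},&
\POut&=\{P\in\PW:\Lambda_\V(P)>\Lambda\},
\end{align*}
and let $\RR_0=\{0\}\times[0,\sup_{P\in\PW}C(P)]$, where an empty supremum is zero.

\begin{theorem}\label{thm:cost}
For every AVBC with input and state constraints, $\Crnd=\RR(\PG)$ and
\begin{equation}\label{eq:sandwich}
\RR_0\cup\RR(\PIn)\subseteq\Cdet\subseteq\RR_0\cup\RR(\POut).
\end{equation}
If $\V$ is nonsymmetrizable or $\ell^*$ is affine, then
\begin{equation}\label{eq:exact}
\Cdet=\RR_0\cup\RR(\POut).
\end{equation}
The bound~\eqref{eq:card} applies to all these regions.
\end{theorem}

The function $\ell^*$ is affine, whatever the cost $\ell$, if the distinct matrices $\V_s$, $s\in\set S$, are affinely independent. This covers $Z=X+S$ over the integers or over a finite group. Nothing is assumed about $\W$.

\begin{remark}
The proof shows that the capacity of the single-user channel $\W$ is $\sup_{P\in\PW}C(P)$. In particular, it is zero in the boundary case $\max_{P\in\PG}\Lambda_\W(P)=\Lambda$, which was left open in~\cite{CN}.
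\end{remark}

\section{Proof of the Main Results}

Under either hypothesis for~\eqref{eq:exact}, equality holds in~\eqref{eq:costs}, so~\eqref{eq:exact} follows from~\eqref{eq:sandwich}. Theorem~\ref{thm:main} is in turn a special case of Theorem~\ref{thm:cost}. Indeed, without constraints $\ell^*\equiv0$, each symmetrizing cost is $0$ or $\infty$, and a constant $U$ shows that $\RR_0\subseteq\RR$.

We first study the region, then prove the converse, and finally construct the codes. Throughout, $R=\Rc+\Rp$, and distances between PMFs are in the $L_1$ norm. We use Fan's minimax theorem~\cite{Fan} in the following form. If $F(a,b)$ is concave in $a$ on a convex set, and convex and continuous in $b$ on a compact convex set, then $\sup_a\min_bF=\min_b\sup_aF$.

\begin{proposition}\label{prop:card}
For every $p$ there is a $p'$ with the same $X$-marginal that satisfies~\eqref{eq:card}, $A(p')\ge A(p)$, and $B(p')\ge B(p)$.
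\end{proposition}

\begin{IEEEproof}
For $u$ of positive probability let $\mu_u=p(\cdot|u)$. Then
\[
I_s(U;Z)=\sum_up(u)D(\mu_u\V_s\|P\V_s),\qquad
I_s(X;Y|U)=\sum_up(u)I(\mu_u,\W_s).
\]
The function $V\mapsto D(\mu_uV\|PV)$ is convex and continuous, so it is the supremum of its affine minorants. The families $(h_u)$ of such minorants form a convex set, and the minimax theorem gives
\[
\sup_{(h_u)}\min_{s\in\SL}\sum_up(u)h_u(\V_s)=A(p).
\]
Choose $(h_u)$ within $\epsilon$ of this supremum. In the same way choose affine minorants $h'_u$ of $I(\mu_u,\cdot)$ that come within $\epsilon$ of $B(p)$.

The triples $(\mu_u,h_u,h'_u)$ lie in an affine space of dimension
\[
(|\set X|-1)+\bigl(|\set X|(|\set Z|-1)+1\bigr)+\bigl(|\set X|(|\set Y|-1)+1\bigr).
\]
By Carath\'eodory's theorem, their average under $p(u)$ is also their average under a PMF whose support size satisfies~\eqref{eq:card}. This PMF preserves $P$ and lowers $A$ and $B$ by at most $\epsilon$. On a fixed alphabet $A$ and $B$ are continuous, so a limit point as $\epsilon\to0$ gives $p'$.
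\end{IEEEproof}

Let $p^\theta$ be obtained from $p$ by erasing $U$ with probability $\theta$, independently of $(U,X)$. Then
\begin{equation}\label{eq:erase}
A(p^\theta)=(1-\theta)A(p),\qquad B(p^\theta)\ge(1-\theta)B(p)+\theta\,C(P).
\end{equation}

The next proposition allows $p$ to be chosen after the states, provided that each mutual information has its own state. For $r=(r_1,r_2,r_3)\in\SL^3$ define
\begin{equation}\label{eq:slack}
\Delta(p,r)=\min\bigl\{I_{r_1}(U;Z)-\Rc,\ I_{r_1}(U;Z)+I_{r_2}(X;Y|U)-R,\ I_{r_3}(X;Y)-R\bigr\}.
\end{equation}

\begin{proposition}\label{prop:minimax}
Let $\set P$ be nonempty, compact, and convex. A nonnegative pair $(\Rc,\Rp)$ lies in $\RR(\set P)$ if, and only if,
\[
\sup_{p:\,P\in\set P}\Delta(p,r)\ge0\qquad\text{for every }r\in\SL^3 .
\]
\end{proposition}

\begin{IEEEproof}
Necessity is immediate from~\eqref{eq:region}. For sufficiency, identify $p$ with the law of the posterior $\mu_U$. The finitely supported laws whose mean lies in $\set P$ form a convex set. On it, $I_s(X;Y|U)$ is linear, while $I_s(U;Z)=H(Z)-H(Z|U)$ and $I_s(X;Y)$ are concave. Hence $A$, $B$, and $C$ are concave. All three mutual informations are convex and continuous in $s$.

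For a probability vector $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ let
\[
G(p,\lambda)=\lambda_1\bigl(A(p)-\Rc\bigr)+\lambda_2\bigl(A(p)+B(p)-R\bigr)+\lambda_3\bigl(C(P)-R\bigr).
\]
The minimax theorem gives a $\lambda^*$ with $\sup_p\min_\lambda G(p,\lambda)=\sup_pG(p,\lambda^*)$. Let $F(p,r)$ be the $\lambda^*$-weighted sum of the three terms in~\eqref{eq:slack}. Each $r_j$ enters $F$ through one mutual information, which has a nonnegative coefficient. Thus $G(p,\lambda^*)=\min_rF(p,r)$. A second application of the minimax theorem gives an $r^*$ with
\[
\sup_p\min_\lambda G(p,\lambda)=\sup_pF(p,r^*)\ge\sup_p\Delta(p,r^*)\ge0 .
\]
By Proposition~\ref{prop:card} and compactness, the leftmost supremum is attained. So some $p$ satisfies
\[
\Rc\le A(p),\qquad R\le A(p)+B(p),\qquad R\le C(P).
\]
Choose $\theta\in[0,1]$ with $(1-\theta)A(p)=\Rc$. By~\eqref{eq:erase}, $A(p^\theta)=\Rc$ and
\[
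B(p^\theta)\ge(1-\theta)\bigl(R-A(p)\bigr)+\theta R=\Rp .
\]
Hence $p^\theta$ satisfies~\eqref{eq:region}.
\end{IEEEproof}

\begin{remark}\label{rem:semi}
For the unconstrained semi-AVBC, $r_2$ and $r_3$ play no role. Thus $\RR$ is the intersection over $s\in\Sbar$ of the K\"orner--Marton regions of $(\W,\V_s)$. Outside such a region, the average error probability on the corresponding memoryless channel tends to one~\cite{Oohama}. Since IID states produce that channel, the theorem of~\cite{KL} holds with a strong converse.
\end{remark}

We turn to the converse. Let $P_n$ denote the expected type of the transmitted codeword at blocklength $n$.

\begin{proposition}\label{prop:fano}
If a sequence of random codes achieves $(\Rc,\Rp)$, and $P$ is a limit point of $\{P_n\}$, then $(\Rc,\Rp)\in\RR(\{P\})$.
\end{proposition}

\begin{IEEEproof}
Fix $r$ with $\ell(r_j)<\Lambda$ for all $j$. Each $r_j$ is the mean of a finitely supported PMF on $\set S$. States drawn IID from this PMF are admissible with probability tending to one. The error probability of Receiver~$Z$ therefore vanishes on the memoryless channel $\V_{r_1}$, and that of Receiver~$Y$ vanishes on both $\W_{r_2}$ and $\W_{r_3}$.

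Let $\Theta$ be the chosen code. Let $Z^n$ and $Y^n$ be the outputs of $\V_{r_1}$ and $\W_{r_2}$, taken conditionally independent given $X^n$. We use the standard auxiliary variable $U_i=(\Theta,\Mc,Z^{i-1},Y_{i+1}^n)$, as in~\cite{KL}. Fano's inequality and the chain rule give
\begin{align*}
n\Rc-o(n)&\le\sum_iI(\Theta,\Mc,Z^{i-1};Z_i)\\
&=\sum_iI(U_i;Z_i)-\sum_iI(Y_{i+1}^n;Z_i|\Theta,\Mc,Z^{i-1}),\\
n\Rp-o(n)&\le\sum_iI(X_i,Z^{i-1};Y_i|\Theta,\Mc,Y_{i+1}^n)\\
&=\sum_iI(X_i;Y_i|U_i)+\sum_iI(Z^{i-1};Y_i|\Theta,\Mc,Y_{i+1}^n).
\end{align*}
The last sums in the two bounds are nonnegative, and they are equal by Csisz\'ar's sum identity. Let $Q$ be an independent uniform time index, and let $p_n$ be the law of $U=(U_Q,Q)$ and $X=X_Q$. Its $X$-marginal is $P_n$, and
\[
\Rc\le I_{r_1}(U;Z)+o(1),\qquad R\le I_{r_1}(U;Z)+I_{r_2}(X;Y|U)+o(1).
\]
Fano's inequality for $\W_{r_3}$ gives $R\le I(P_n,\W_{r_3})+o(1)$. Hence $\Delta(p_n,r)\ge-o(1)$.

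Let $\set P$ be the set of PMFs within distance $\eta$ of $P$. We have verified the condition of Proposition~\ref{prop:minimax} for a dense set of $r$. It extends to all $r$, because $\Delta(p,r)$ is continuous in $r$ uniformly in $p$. So $(\Rc,\Rp)\in\RR(\set P)$ for every $\eta>0$. By Proposition~\ref{prop:card} and compactness we may let $\eta\to0$.
\end{IEEEproof}

This proves $\Crnd\subseteq\RR(\PG)$. For deterministic codes we must also account for symmetrization. The attack is Ericson's~\cite{Ericson}. The new point is that it succeeds even when its expected cost equals the budget.

\begin{proposition}\label{prop:sym}
Suppose that deterministic codes achieve $(\Rc,\Rp)$. Assume either that $\sigma$ symmetrizes $\V$ and $\Rc>0$, or that $\sigma$ symmetrizes $\W$ and $R>0$. Then the fraction of messages whose codeword satisfies $\sum_i\ell(\sigma(x_i))\le n\Lambda$ tends to zero.
\end{proposition}

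\begin{IEEEproof}
We treat $\V$. For $\W$, replace the common message by the message pair. Suppose that the fraction is at least $\gamma>0$ for infinitely many $n$. Draw $M,M'$ independently and uniformly from these messages, and let $\bx,\bx'$ be their codewords. Write $\sigma(x)$ as the mean of a finitely supported PMF $J(\cdot|x)$ on $\set S$.

Given $M,M'$, draw independent triples $(S_i,S'_i,Z_i)$, with laws depending only on $(x_i,x'_i)$, such that
\[
(S_i,Z_i)\sim J(s|x_i)\V_s(z|x'_i),\qquad (S'_i,Z_i)\sim J(s|x'_i)\V_s(z|x_i),
\]
and $S_i=S'_i$ when $x_i=x'_i$. This is possible because the two laws have the same $Z$-marginal. Now $\mathbf S'$ is independent of $M$, and $\mathbf Z$ is distributed as the output when $M$ is sent under $\mathbf S'$. The same holds for $M'$ and $\mathbf S$. Unless the two common messages agree, the decoder is wrong about one of them. If $\epsilon_n$ is the worst-case error probability, then
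\begin{equation}\label{eq:both}
\Pr[\mathbf S\text{ and }\mathbf S'\text{ are both admissible}]\le\frac{2\epsilon_n}{\gamma}+\frac1{\gamma|\MMc|}\longrightarrow0 .
\end{equation}
Put $T=\sum_i\bigl(\ell(S_i)-\ell(\sigma(x_i))\bigr)$, and define $T'$ likewise from $\mathbf S'$ and $\bx'$. We contradict~\eqref{eq:both} by bounding $\Pr[T\le0,\,T'\le0]$ away from zero.

\emph{Step 1: Constants.}
Let $\xi_x$ be distributed as $\ell(S)-\ell(\sigma(x))$ with $S\sim J(\cdot|x)$. Call the letter $x$ \emph{noisy} if $\xi_x$ is not identically zero. By the central limit theorem there is a $c_0>0$ such that every sum of IID copies of any $\xi_x$ is nonpositive with probability at least $c_0$. Put $K=|\set X|+1$ and $\kappa=\sqrt{2/c_0}\,\max\ell$. The same theorem gives an integer $N_0$ and a $c_1\in(0,1)$ with the following property. For noisy $x$ and $m\ge N_0/K^4$, the sum of $m$ copies of $\xi_x$ is at most $-\kappa K^4\sqrt m$ with probability at least $c_1$.

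A position is a \emph{conflict} if $x_i$ and $x'_i$ are distinct noisy letters. Let $d$ be the number of conflicts, and let $e(\bx,\bx')$ be the number of other positions at which $x_i$ is noisy. Call the pair \emph{good} if $d=0$ or
\[
\max\{e(\bx,\bx'),e(\bx',\bx)\}\ge\max\{d,N_0\}/K^2 .
\]

\emph{Step 2: Good pairs are frequent.}
We claim that any $N_1=K+|\set X|^{N_0}$ sequences, not necessarily distinct, include a good pair.

Suppose first that $K$ of them have more than $N_0$ noisy positions. Among these $K$, take one with the largest number $N$ of noisy positions. At each of these positions, either one of the $K$ sequences is not noisy, or all are noisy and two of them agree. Either way the position is counted by $e$ for one of the fewer than $K^2$ ordered pairs. Some pair thus has $e\ge N/K^2$, and it is good because $d\le N$ and $N_0\le N$.

Otherwise, more than $|\set X|^{N_0}$ of the sequences have at most $N_0$ noisy positions. For each of them, the words that agree with it at its noisy positions make up a fraction at least $|\set X|^{-N_0}$ of $\set X^n$. Two of these sets intersect, and the corresponding pair has $d=0$.

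Applying the claim to $N_1$ independent draws shows that $(\bx,\bx')$ is good with probability at least $N_1^{-2}$.

\emph{Step 3: The cost of a good pair.}
Fix a good pair and group the positions by the value of $(x_i,x'_i)$. There are fewer than $K^2$ groups, and their contributions to $(T,T')$ are independent. In a group without conflicts, the two contributions are equal or one of them is zero. Both are then nonpositive with probability at least $c_0$. This settles the case $d=0$.

Otherwise assume, by symmetry, that $e(\bx,\bx')\ge\max\{d,N_0\}/K^2$. By Chebyshev's inequality, a group of conflicts contributes more than $\kappa\sqrt d$ to $T$ with probability at most $c_0/2$. So with probability at least $c_0/2$ it contributes at most $\kappa\sqrt d$ to $T$ and at most $0$ to $T'$. Some group without conflicts has noisy $x_i$ and size $m\ge\max\{d,N_0\}/K^4$. With probability at least $c_1$ it contributes at most $-\kappa K^2\sqrt d$ to $T$, and hence at most $0$ to $T'$.

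Altogether, $\Pr[T\le0,\,T'\le0]\ge N_1^{-2}c_1(c_0/2)^{K^2}$, which does not depend on $n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the outer bound in~\eqref{eq:sandwich}]
Let deterministic codes achieve a pair with $\Rc>0$, and let $P\in\PG$ be a limit point of $\{P_n\}$. If neither channel is symmetrizable, then $\POut=\PG$ and Proposition~\ref{prop:fano} suffices. Otherwise let $\set K$ be the convex hull of the vectors $(\ell(\sigma(x)))_{x\in\set X}$, where $\sigma$ symmetrizes $\W$ or $\V$. It is compact, and
\[
\psi(P'):=\min\{\Lambda_\W(P'),\Lambda_\V(P')\}=\min_{v\in\set K}\langle P',v\rangle .
\]
Each $v\in\set K$ is a finite convex combination of such vectors. By Proposition~\ref{prop:sym}, all but a vanishing fraction of the codewords therefore have a type $P'$ with $\langle P',v\rangle>\Lambda$.

This has two consequences. Averaging over the codewords gives $\psi(P)\ge\Lambda$. Moreover, $\max_{P'\in\PG}\langle P',v\rangle>\Lambda$ for every $v\in\set K$, so the minimax theorem gives a $P^*\in\PG$ with $\psi(P^*)>\Lambda$. By concavity, $(1-\theta)P+\theta P^*\in\POut$ for $0<\theta\le1$. Holding $p(u|x)$ fixed and letting $\theta\to0$ shows that $\RR(\{P\})\subseteq\RR(\POut)$. Now apply Proposition~\ref{prop:fano}.

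If $\Rc=0<\Rp$, the same argument with the symmetrizers of $\W$ alone puts $P$ in the closure of $\PW$. Since $\Rp\le C(P)$, the pair lies in $\RR_0$.
\end{IEEEproof}

It remains to prove achievability. Ahlswede's elimination technique~\cite{Ahlswede} sends the index of a random code in a short prefix, but a constrained jammer can concentrate its budget there. We instead decode to short lists, prune the lists with random tags, and compare the remaining candidates in pairs. Pruning a list by hashing appears, with a shared secret key, in~\cite{Langberg}; our tags are public. The pairwise comparison follows the idea of the decoder in~\cite{CN}.

\begin{proposition}\label{prop:code}
Let $p$ have positive marginals and satisfy $\sum_xP(x)g(x)<\Gamma$. Let $\Rc>0$, $0\le\Rp<B(p)$, and $R<C(P)$.
\begin{enumerate}
\item There are random codes of these rates with vanishing error probability at Receiver~$Y$ and, if $\Rc<A(p)$, also at Receiver~$Z$.
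\item If $\Lambda_\W(P)>\Lambda$, there are deterministic codes with vanishing error probability at Receiver~$Y$. Suppose in addition that $\Rc<A(p)$ and that every symmetrizer $\sigma\colon\set U\to\Sbar$ of
\[
\tilde\V_s(z|u)=\sum_xp(x|u)\V_s(z|x)
\]
satisfies $\sum_up(u)\ell(\sigma(u))>\Lambda$. Then the error probability can be made to vanish at both receivers.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
When only Receiver~$Y$ is of interest, omit all statements about $Z$. Below, $\delta>0$ is small, $\eta>0$ is small given $\delta$, and $n$ is large.

\emph{Step 1: Lists.}
Index the clouds by $i=(\mc,t_{\mathrm c})$ and the satellites by $j=(\mpr,t_{\mathrm p})$, where the \emph{tags} $t_{\mathrm c},t_{\mathrm p}$ range over $\{1,\dots,n\}$. Draw the centers $\bu(i)$ IID from $p(u)$. Given them, draw the codewords $\bx(i,j)$ independently and memorylessly from $p(x|u)$.

Let $\set L_Y(\by)$ consist of the $(i,j)$ for which the type of $(\bu(i),\bx(i,j),\by)$ is within $\delta$ of $p(u,x)\W_s(y|x)$ for some $s\in\SL$. Let $\set L_Z(\bz)$ consist of the $i$ for which the type of $(\bu(i),\bz)$ is within $\delta$ of $p(u)\tilde\V_s(z|u)$ for some $s\in\SL$.

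For fixed $\by$, the triple has a given type $\tau$ with probability at most $2^{-nI_\tau(U,X;Y)}$. Given $\bu(i)$, this probability is at most $2^{-nI_\tau(X;Y|U)}$. The corresponding bound for $\bz$ is $2^{-nI_\tau(U;Z)}$. The strict rate inequalities therefore give, for all $\by$, $\bz$, and $i$,
\begin{equation}\label{eq:lists}
\E|\set L_Y(\by)|,\quad
\E\bigl[\,|\{j:(i,j)\in\set L_Y(\by)\}|\bigm|\bu(i)\bigr],\quad
\E|\set L_Z(\bz)|\ \le\ 2^{-n\eta}.
\end{equation}

Fix an admissible $\bs$ and a word $\bx'\in\set X^n$ of type $P'$. For each letter $x'$ let $\sigma(x')\in\Sbar$ be the average of the states at the positions where $\bx'$ has that letter. Then $\sum_{x'}P'(x')\sigma(x')\in\SL$. Call a transmission of $(\bu,\bx)$ with output $\by$ \emph{typical for} $\bx'$ if the type of $(\bu,\bx,\bx',\by)$ is within $\delta$ of
\begin{equation}\label{eq:mean}
p(u,x)P'(x')\W_{\sigma(x')}(y|x).
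\end{equation}
Define typicality for $\bu'\in\set U^n$ in the same way, using the type of $(\bu,\bu',\bz)$ and $\tilde\V$.

Over the random codebook the positions are independent, and~\eqref{eq:mean} is the expected type. By Hoeffding's inequality, a transmission is atypical for a given word with probability at most $2^{-n\eta}$. The same bound holds for a codeword violating the input constraint. Typicality for any one word puts the transmitted index in the corresponding list.

For Part~1, fix all tags, replace the violating codewords by a cheapest word, and let each receiver output the unique entry of its list, if there is one. The other clouds are independent of the outputs. The other satellites of the transmitted cloud are conditionally independent of the outputs given its center. By~\eqref{eq:lists} the error probability is $O(2^{-n\eta})$.

\emph{Step 2: Fixing the codebook.}
Partition $\set S$ into $n^{O(1)}$ cells such that, within a cell, corresponding rows of the channel matrices are at distance at most $n^{-2}$. From each product of cells that contains an admissible sequence, choose one. This gives a set $\set N$ of $2^{O(n\log n)}$ admissible sequences. Restricting attention to $\set N$ changes the worst-case error probability of each receiver by at most $1/n$.

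A sum of independent indicators with mean at most $2^{-n\eta}$ reaches $L_0$ with probability at most $2^{-n\eta L_0}$. Apply this to $|\set L_Z(\bz)|$, to the number of clouds that meet $\set L_Y(\by)$, and, given $\bu(i)$, to the number of entries of $\set L_Y(\by)$ in cloud $i$. For a large constant $L_0$, the union bound shows that, with probability tending to one, all lists have size at most $L=L_0^2$.

Call the transmission of a uniformly drawn $(i,j)$ the \emph{reference experiment}. Fix $\bs\in\set N$ and a word $\bx'$ or $\bu'$. Given the codebook, the probability of atypicality in this experiment is an average over the clouds. Its terms are independent, lie in $[0,1]$, and have mean at most $2^{-n\eta}$. There are at least $2^{n\Rc}$ clouds, so the average exceeds $n^{-14}$ with doubly exponentially small probability.

We can thus fix a codebook for which all lists have size at most $L$, all these probabilities of atypicality are at most $n^{-14}$, and at most a fraction $n^{-14}$ of the codewords violate the input constraint.

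\emph{Step 3: Pairwise comparison.}
Say that $\bx$ \emph{beats} $\bx'$ given $\by$ if the type of $(\bx,\bx',\by)$ is within $\delta$ of some PMF $P(x)P'(x')\W_{\sigma(x')}(y|x)$ with
\[
\|P'-P\|\le\delta,\qquad\sigma\colon\set X\to\Sbar,\qquad\sum_{x'}P'(x')\ell(\sigma(x'))\le\Lambda .
\]
For small $\delta$, two words cannot beat each other. Otherwise, letting $\delta\to0$ and using compactness and the positivity of $P$, we would find maps $\sigma,\sigma'$ of $P$-average cost at most $\Lambda$ with $\W_{\sigma(x')}(\cdot|x)=\W_{\sigma'(x)}(\cdot|x')$ for all $x,x'$. Then $(\sigma+\sigma')/2$ would be a symmetrizer, contradicting $\Lambda_\W(P)>\Lambda$.

If a transmission is typical for a listed codeword $\bx'$, then the transmitted codeword beats $\bx'$, because listed codewords have types within $\delta$ of $P$. The same definition and both conclusions apply to cloud centers, with $p(u)$ and $\tilde\V$ in place of $P$ and $\W$.

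\emph{Step 4: Tags.}
Draw independent uniform tags $\alpha(\mc)$, $\mc\in\MMc$, and $\beta(m)$, $m\in\set M$. Send $m=(\mc,\mpr)$ using $i=(\mc,\alpha(\mc))$ and $j=(\mpr,\beta(m))$. Whatever the tags, the law of the index and the outputs is at most $n^2$ times their law in the reference experiment.

An entry of $\set L_Y$ that carries the message $m'$ \emph{survives} if its tag $t_{\mathrm p}$ equals $\beta(m')$. An entry $(\mc',t_{\mathrm c})$ of $\set L_Z$ survives if $t_{\mathrm c}=\alpha(\mc')$. Each receiver outputs the message of a survivor that beats all survivors carrying other messages, if there is one. By Step~3 it is correct whenever the transmitted index is such a survivor.

Fix $\bs\in\set N$. Let $h(m)$ be the expected number of entries of $\set L_Y$ that carry $m$ in the reference experiment, so $\sum_mh(m)\le L$. Call $m$ \emph{heavy} if $h(m)>n^{-9}$, and \emph{light} otherwise. There are at most $Ln^9$ heavy messages, and they account for at most $Ln^{11}$ codewords. Hence, except with probability $n^2(Ln^{11}+1)n^{-14}=O(1/n)$, the transmitted index is listed and beats every listed codeword of a heavy message.

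Given the tags, let $\Phi(\alpha,\beta)$ be the expected number of survivors that carry a light message other than the transmitted one. Fix $\alpha$. The tags of distinct messages are independent, so $\E_\beta\Phi\le L/n$. Changing $\beta(m)$ affects only the terms in which $m$ is sent and those in which $m$ is the light rival. It therefore changes $\Phi$ by at most
\[
c_m=L/|\set M|+n^2h(m)\,\mathbf 1\{m\text{ is light}\}.
\]
Since $\max_mc_m\le2n^{-7}$ and $\sum_mc_m\le2Ln^2$, McDiarmid's inequality~\cite{McDiarmid} gives
\[
\Pr\Bigl[\Phi>\frac{L+1}{n}\Bigr]\le\exp\Bigl(-\frac{2n^{-2}}{\sum_mc_m^2}\Bigr)\le\exp\Bigl(-\frac{n^3}{2L}\Bigr).
\]
The same estimates hold for Receiver~$Z$, with common messages in place of message pairs and with the roles of $\alpha$ and $\beta$ exchanged.

Since $|\set N|=2^{O(n\log n)}$, one choice of tags works for both receivers and all $\bs\in\set N$. The error probability is then $O(1/n)$. Replacing the violating codewords at the encoder adds at most $n^{-12}$.
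\end{IEEEproof}

\begin{IEEEproof}[Proof of the achievability part of Theorem~\ref{thm:cost}]
By compactness, $\Lambda_\W$ and $\Lambda_\V^-$ are lower semicontinuous. Every PMF in $\PG$, $\PW$, or $\PIn$ is therefore a limit of positive PMFs in the same set that meet the input constraint strictly.

To achieve $(0,R)$ with $0<R<C(P)$ for such a PMF, apply Proposition~\ref{prop:code} with constant $U$ and rates $(R,0)$. Ignore Receiver~$Z$ and regard the message as private. This gives $\RR_0\subseteq\Cdet$, and it covers all pairs with $\Rc=0$ that we need.

Now let $(\Rc,\Rp)$ satisfy~\eqref{eq:region} with $\Rc>0$. For small $\theta>0$, replace $p$ by $p^\theta$ and multiply both rates by $1-2\theta$. By~\eqref{eq:erase}, all three inequalities become strict. They remain strict under two further small changes. First, perturb $P$ as above. Second, adjoin a copy of $\set X$ to $\set U$ and, with small probability, replace $U$ by $X$. Delete any letters of probability zero. Part~1 of Proposition~\ref{prop:code} now gives $\RR(\PG)\subseteq\Crnd$.

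For $P\in\PIn$ we verify the last hypothesis of Part~2. Let $\sigma$ symmetrize $\tilde\V$. Its restriction to the copy of $\set X$ symmetrizes $\V$. For every $u$ and $x$,
\[
\V_{\sigma(u)}(\cdot|x)=\sum_{x'}p(x'|u)\V_{\sigma(x)}(\cdot|x')=\sum_{x'}p(x'|u)\V_{\sigma(x')}(\cdot|x).
\]
Averaging over $u$ shows that $\bar s=\sum_up(u)\sigma(u)$ satisfies $\V_{\bar s}=\sum_{x'}P(x')\V_{\sigma(x')}$. Consequently
\[
\sum_up(u)\ell(\sigma(u))=\ell(\bar s)\ge\Lambda_\V^-(P)>\Lambda ,
\]
and $\RR(\PIn)\subseteq\Cdet$.
\end{IEEEproof}

\section{Examples}

\noindent\emph{Example I: The capacity region need not be an intersection of K\"orner--Marton regions.}

Let $X=(X_0,X_1,X_2)$, where $X_0\in\{0,1\}$, $X_1\in\{0,1\}^{16}$, and $X_2\in\{0,1\}^8$. There are no constraints, and $\set S=\{0,1\}$. The output $Z$ equals $X_1$ with probability $1/2$ and is erased otherwise. The output $Y$ equals $X_2$ with probability $(1+X_0-s)/2$ and equals $X_1$ otherwise. The same description applies to every $s\in\Sbar=[0,1]$.

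Neither channel is symmetrizable. Inputs that differ in both $X_1$ and $X_2$ never produce the same $Y$, and $\V$ is a fixed channel whose rows are not all equal.

Given $s\in[0,1]$, take the three components independent, with $X_0\sim\mathrm{Bernoulli}(s)$ and $X_1,X_2$ uniform. For $U=X_1$,
\[
I_s(U;Z)=8,\qquad I_s(X;Y|U)\ge4,\qquad I_s(X;Y)\ge12 .
\]
So $(8,4)$ lies in the K\"orner--Marton region of every averaged channel.

Now suppose that $p$ satisfies~\eqref{eq:region} with $\Rc=8$. Since $I(U;Z)=I(U;X_1)/2$, the variable $U$ determines $X_1$. Put $\tau=\Pr[X_0=1]$. The states $1$ and $0$ give, respectively,
\[
\Rp\le H(Y|U)\le1+4\tau,\qquad 8+\Rp\le H(Y)\le1+4(1+\tau)+8(1-\tau).
\]
Adding these yields $\Rp\le3$. By Proposition~\ref{prop:card} the closure in the definition of $\RR$ adds no points, so $(8,4)\notin\Cdet=\Crnd$. The intersection formula of Remark~\ref{rem:semi} thus fails once $\W$ varies.

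\medskip
\noindent\emph{Example II: The hypothesis for~\eqref{eq:exact} cannot be dropped.}

Let $\set X=\set Z=\{-1,1\}$, $Y=X$, $\set S=\{-1,0,1\}$, and $\ell(s)=|s|$. There is no input constraint. Let
\[
\E[Z|x,s]=\frac{\rho x+s}{2},\qquad\rho=\frac1{128},\qquad\Lambda=\frac\rho2 .
\]
An averaged state affects $Z$ only through its mean $\nu\in[-1,1]$, and $\ell^*=|\nu|$. The symmetrizers of $\V$ are the maps whose means satisfy $\nu(1)-\nu(-1)=2\rho$. The uniform PMF thus has $\Lambda_\V=\rho$ and lies in $\POut$. Taking $U$ to be $X$ erased with probability close to one shows that $\RR(\POut)$ contains pairs with
\begin{equation}\label{eq:forbidden}
\Rc>0,\qquad\Rp>1-\rho/16 .
\end{equation}
We show that deterministic codes achieve no such pair. The set~\eqref{eq:forbidden} is open, so it is then disjoint from $\Cdet$. Divergences in this example are in nats.

\emph{Claim.} Let the law of $\mathbf X\in\{-1,1\}^n$ have divergence $d$ from the uniform law. Then there is a random $\mathbf S\in\set S^n$ such that
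\[
\E\sum_i|S_i|\le d+n\rho/16
\]
and $\E F(\mathbf S)=\E F(\rho\mathbf X)$ for every $F$ that is affine in each coordinate.

To prove this, let $\pi$ give probability $2\rho^2$ to each of $\pm1$ and the rest to $0$. For $\mu\in[-1,1]$ let
\[
q_\mu=(1-\rho|\mu|)\,\pi+\rho|\mu|\,\delta_{\mathrm{sgn}\,\mu},
\]
where $\delta_s$ is the point mass at $s$. Its mean is $\rho\mu$, and $D(q_\mu\|\pi)\le\chi^2(q_\mu\|\pi)\le\mu^2/2$. By Pinsker's inequality, this is at most the divergence from the uniform law of a $\pm1$ variable with mean $\mu$.

For $i=1,\dots,n$ in turn, replace $X_i$ by $S_i\sim q_\mu$, where $\mu=\E[X_i|S^{i-1},X_{i+1}^n]$. This replacement preserves $\E F(S^{i-1},\rho X_i^n)$. By the chain rule, it does not increase the divergence from the product law that is $\pi$ on the replaced coordinates and uniform on the others. The law of $\mathbf S$ therefore has divergence at most $d$ from $\pi^n$. The variational formula for divergence gives
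\[
\E\sum_i|S_i|\le d+n\ln\bigl(1+4\rho^2(e-1)\bigr)\le d+8\rho^2n=d+n\rho/16 ,
\]
which proves the claim.

Suppose that deterministic codes achieve a pair satisfying~\eqref{eq:forbidden}. The jammer draws an independent uniform common message $\Mc'$ and applies the claim to the law of the codeword $\mathbf X'$ given $\Mc'$. By Fano's inequality at Receiver~$Y$, the average of $d$ is at most $n(1-\Rp)\ln2+o(n)$, which is below $n\rho/16$ for large $n$. The expected cost is thus at most $n\Lambda/4$, so $\mathbf S$ is inadmissible with probability at most $1/4$.

The probability of each output word is affine in each state. Given $(\Mc,\Mc')$, the word $\bz$ therefore has probability
\[
\E\prod_{i=1}^n\frac12\Bigl(1+\frac{\rho z_i(X_i+X'_i)}2\Bigr),
\]
which is symmetric in $\Mc$ and $\Mc'$. Receiver~$Z$ then errs with probability at least $(1-1/|\MMc|)/2$. Some admissible state sequence consequently gives error probability at least $1/4-o(1)$, a contradiction.

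The inner bound in~\eqref{eq:sandwich} is not tight here either. The choice $\nu(x)=\rho(x-\E X)$ gives $\Lambda_\V^-\equiv0$, so $\PIn$ is empty. Yet if $X$ is uniform and $U$ is $X$ erased with probability $1/4$, then every symmetrizer of $\tilde\V$ costs at least $3\rho/4>\Lambda$. Proposition~\ref{prop:code} then achieves a positive common rate. We do not know the exact deterministic-code region of this constrained channel.

\end{document}
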